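\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\FM}{{\mathfrak{M}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\pt}{\mathsf{p}}

\begin{document}
\title[The $D$-equivalence conjecture via a reflection]{The $D$-equivalence conjecture for varieties of $K3^{[n]}$-type via a single reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Maulik--Shen--Yin--Zhang that birational hyper-K\"ahler varieties of $K3^{[n]}$-type have equivalent derived categories, twisted by any Brauer class. Up to sign, the reflection in a suitable divisor class takes an ample class of one model to an ample class of the other. This lets us deform one of Markman's projectively hyperholomorphic bundles directly to the product of the two models. No wall-crossing is needed, and the Fourier--Mukai kernel is a (twisted) vector bundle.
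\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

All varieties in this paper are nonsingular and projective over $\BC$. Bondal--Orlov \cite{BO} and Kawamata \cite{K} proposed that the derived category of a Calabi--Yau variety depends only on its birational class.

\begin{conj}[$D$-equivalence conjecture]\label{conj}
Two birational Calabi--Yau varieties $X$ and $X'$ satisfy $D^b(X) \simeq D^b(X')$.
\end{conj}

A hyper-K\"ahler variety is of $K3^{[n]}$-type if it deforms to the Hilbert scheme of $n$ points on a $K3$ surface. Our aim is a simpler proof of the following theorem of Maulik, Shen, Yin, and Zhang.

\begin{thm}[\cite{MSYZ}]\label{thm:untwisted}
Birational hyper-K\"ahler varieties of $K3^{[n]}$-type satisfy Conjecture \ref{conj}.
\end{thm}

Earlier cases of the conjecture include threefolds, due to Bridgeland \cite{Bridgeland}, Mukai flops, due to Kawamata \cite{K} and Namikawa \cite{Nam}, and moduli spaces of stable objects on $K3$ surfaces, due to Halpern-Leistner \cite{DHL}. The proof in \cite{MSYZ} is built on Markman's projectively hyperholomorphic bundles \cite{Markman}, which induce twisted derived equivalences by Kapustka--Kapustka \cite{KK}. It joins the K\"ahler cones of $X$ and $X'$ by a chain of adjacent chambers. For each wall in the chain, it uses the boundedness of MBM classes \cite{AV, BHT} to find an auxiliary variety which is twisted derived equivalent to the models on both sides. New hyperholomorphic bundles have since been used to prove Conjecture \ref{conj} for OG10-type by Hartlieb--Shah \cite{HaSh}, and for generalized Kummer type by Donovan--Wang--Zhang \cite{DWZ}.

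We take the same results of \cite{Markman, KK} as input, but we apply them only once, to the pair $(X,X')$ itself. The argument uses no walls, no MBM classes, and no intermediate varieties. It covers the twisted statement \cite[Theorem 0.3]{MSYZ} in full, and it shows in addition that the kernel can be chosen locally free.

\begin{thm}\label{thm:main}
Let $f: X \dashrightarrow X'$ be a birational map of hyper-K\"ahler varieties of $K3^{[n]}$-type, let $\alpha \in \Br(X)$, and let $\alpha' \in \Br(X')$ be the corresponding class. Then
\[
D^b(X, \alpha) \simeq D^b(X', \alpha').
\]
If $f$ is not an isomorphism, there is such an equivalence whose Fourier--Mukai kernel is a twisted vector bundle on $X \times X'$.
\end{thm}

The case $\alpha = 0$ is Theorem \ref{thm:untwisted}, and the kernel is then an ordinary vector bundle.

The new step is to compare $X$ and $X'$ through the reflection in a divisor class lying between their ample cones. The tools have earlier sources. Reflections were realized by hyperholomorphic bundles in the work of Buskin \cite{Buskin} and Markman \cite{Markman}, and were used in \cite{KK} to compare fourfolds of Picard rank $1$. Zhang \cite{Zhang} combined Eichler transvections of Mukai lattices with Markman's bundles, in an argument which takes the theorem of \cite{MSYZ} as an ingredient. Our Mukai vector has the same shape as the one in \cite[Section 2.2]{MSYZ}.

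\section{Hodge isometries and hyperholomorphic bundles}

Let $n \geq 2$. We write $L$ for the $K3$ lattice, and
\[
\Lambda = L \oplus \BZ\delta, \quad \delta^2 = 2-2n
\]
for the $K3^{[n]}$-lattice. The Mukai lattice is $\widetilde{L} = \BZ \oplus L \oplus \BZ$ with $(r,c,s)^2 = c^2 - 2rs$; we set $1 = (1,0,0)$ and $\pt = (0,0,1)$. For $\beta \in L_\BQ$, multiplication by $e^\beta = (1, \beta, \beta^2/2)$ is the isometry
\[
(r,c,s) \mapsto \big(r,\, c + r\beta,\, s + (c,\beta) + r\beta^2/2\big)
\]
of $\widetilde{L}_\BQ$. An \emph{orientation} of a lattice is an orientation of one, hence of every, maximal positive definite real subspace.

\subsection{Reflections and transvections}
For $u \in \Lambda_\BR$ with $u^2 > 0$, let
\[
R_u(x) := \frac{2(x,u)}{u^2}\,u - x
\]
be the negative of the reflection in $u$. It depends only on the line $\BR u$. It preserves the orientation, since it acts as $\mathrm{diag}(1,-1,-1)$ on a positive $3$-space containing $u$.

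Given vectors $w,a$ in an even lattice with $w^2 = (w,a) = 0$, the \emph{Eichler transvection} is the integral isometry
\begin{equation}\label{eq:T}
T_{w,a}(x) := x + (x,w)\,a - (x,a)\,w - \frac{a^2}{2}(x,w)\,w.
\end{equation}
Its inverse is $T_{w,-a}$, and it acts trivially on the discriminant group. It preserves the orientation, since the real isometries $T_{w,ta}$ join it to the identity.

\subsection{Markings}\label{sec:markings}
Fix an orientation of $L$. The second cohomology of a $K3$ surface $S$ is oriented by the real and imaginary parts of a symplectic form together with a K\"ahler class. We call a marking $\eta: H^2(S,\BZ) \xrightarrow{\simeq} L$ \emph{positive} if it respects the orientations; exactly one of $\pm\eta$ is positive. Positively marked $K3$ surfaces form a connected moduli space \cite[Chapter 7]{HK3}. Hence their Hilbert schemes, marked through
\[
H^2(S^{[n]},\BZ) = H^2(S,\BZ) \oplus \BZ\delta,
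\]
lie in one connected component $\FM^0_\Lambda$ of the moduli space of marked manifolds of $K3^{[n]}$-type. We call a marking $\eta$ of $X$ \emph{admissible} if $(X,\eta) \in \FM^0_\Lambda$. Every $X$ of $K3^{[n]}$-type has such a marking, and we need two standard facts about them.
\begin{enumerate}
\item[(i)] If $\eta$ is admissible and $\gamma \in O(\Lambda)$ preserves the orientation and acts by $\pm 1$ on the discriminant group, then $\gamma \circ \eta$ is admissible \cite[Theorem 9.1, Lemma 9.2]{Torelli}. This applies to the transvections \eqref{eq:T} and to the involution $\iota := (\mathrm{id}_L, -\mathrm{id}_{\BZ\delta})$.
\item[(ii)] A birational map $f: X \dashrightarrow X'$ induces a Hodge isometry $f_*: H^2(X,\BZ) \to H^2(X',\BZ)$ which is a parallel transport operator; see \cite{H1} and \cite[Section 3.1]{Torelli}. In particular, it respects positive cones and admissible markings.
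\end{enumerate}

\subsection{Brauer groups}
For $X$ of $K3^{[n]}$-type we have $H^3(X,\BZ) = 0$, so the exponential sequence gives
\begin{equation}\label{eq:Br}
\Br(X) = H^2(X,\BQ) \big/ \big(H^2(X,\BZ) + \Pic(X)_\BQ\big).
\end{equation}
We write $[B]$ for the Brauer class of $B \in H^2(X,\BQ)$. If $\alpha = [B]$ in Theorem \ref{thm:main}, then $\alpha' = [f_*B]$.

\subsection{Projectively hyperholomorphic bundles}\label{sec:bundles}
Let $S$ be a projective $K3$ surface with $\Pic(S) = \BZ H$, and let $v = (r, mH, s)$ be a Mukai vector such that
\begin{equation}\label{eq:hyp}
\begin{gathered}
v^2 = 0, \quad r \geq 2, \quad \gcd(r,s) = 1, \quad \text{and}\\
\text{every stable sheaf with Mukai vector $v$ is a slope-stable vector bundle.}
\end{gathered}
\end{equation}
By Mukai's theory \cite{Mukai} (see also \cite[Chapters 10 and 16]{HK3}), the moduli space $M$ of these sheaves is a $K3$ surface, and there is a universal bundle $\CU$ on $M \times S$ inducing an equivalence $D^b(M) \simeq D^b(S)$. Let $\Phi: H^*(M,\BZ) \to H^*(S,\BZ)$ be the resulting isometry of Mukai lattices, and write
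\[
c_1(\CU)/r = \mu_M + \mu_S \in H^2(M,\BQ) \oplus H^2(S,\BQ).
\]
Applying the equivalence and its inverse to skyscraper sheaves, we get
\begin{equation}\label{eq:points}
\Phi(\pt) = v = re^{\mu_S}, \quad \Phi^{-1}(\pt) = re^{-\mu_M}.
\end{equation}
Thus the isometry $\Psi := e^{-\mu_S} \circ \Phi \circ e^{-\mu_M}$ exchanges $\pt$ and $(r,0,0)$, and defines a Hodge isometry
\[
\phi_\CU := -\Psi|_{H^2}: H^2(M,\BQ) \to H^2(S,\BQ).
\]
The sign makes $\phi_\CU$ orientation-preserving. Indeed, $\Phi$ preserves the orientations of the Mukai lattices \cite[Section 5]{HS}, hence so does $\Psi$. As $\Psi$ negates the positive vector $(r,0,-1)$, it reverses the orientation of $H^2$.

Markman \cite[Section 7]{Markman} attaches to $\CU$ a vector bundle $\CU^{[n]}$ of rank $n!r^n$ on $M^{[n]} \times S^{[n]}$, which is the kernel of a derived equivalence. The Hodge isometry associated with it is $(\phi_\CU, \mathrm{id}_{\BQ\delta})$, and modulo integral classes we have
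\begin{equation}\label{eq:c1}
\frac{c_1(\CU^{[n]})}{n!r^n} \equiv \Big(\mu_M + \frac{\delta}{2},\ \mu_S + \frac{\delta}{2}\Big).
\end{equation}
The following theorem on the deformations of $\CU^{[n]}$ is the input that we share with \cite{MSYZ}.

\begin{thm}[\cite{Markman, KK}]\label{thm:input}
Assume \eqref{eq:hyp}. Give $S$ and $M$ positive markings, and set $\phi := (\phi_\CU, \mathrm{id}_{\BQ\delta}) \in O(\Lambda_\BQ)$. Let $X, X'$ be any varieties of $K3^{[n]}$-type with admissible markings $\eta, \eta'$ such that
\[
\eta'^{-1} \circ \phi \circ \eta: H^2(X,\BQ) \to H^2(X',\BQ)
\]
is a Hodge isometry taking some K\"ahler class to a K\"ahler class. Then a twisted vector bundle of rank $n!r^n$ on $X \times X'$ induces an equivalence\footnote{The opposite convention for twisted sheaves negates both Brauer classes. This does not affect Theorem \ref{thm:main}, where $\alpha$ is arbitrary.}
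\[
D^b\big(X, [\eta^{-1}(\mu_M + \delta/2)]\big) \simeq D^b\big(X', [\eta'^{-1}(-\mu_S + \delta/2)]\big).
\]
\end{thm}

\begin{proof}
Let $\FM_\phi$ be the moduli space of pairs of marked manifolds, not necessarily projective, between which $\phi$ is a Hodge isometry taking some K\"ahler class to a K\"ahler class. It contains $(M^{[n]}, S^{[n]})$. On the connected component of this point, the assertion is a combination of three results. The bundle $\CU^{[n]}$ deforms along twistor paths to a twisted bundle over each point of the component \cite[Theorem 8.4]{Markman}. The twist is represented by the negative of \eqref{eq:c1}, by \cite[Theorem 4.1]{Ca} and \cite[Section 2.3]{KK}. Over a pair of projective varieties, the twisted bundle is the kernel of an equivalence \cite[Theorem 2.3]{KK}.

It remains to check that $(X,X')$ lies in this component; the argument is that of \cite[Lemma 1.2]{MSYZ}. Fix $X_0 \in \FM^0_\Lambda$ with $\Pic(X_0) = 0$. By \cite[Lemma 5.7]{Markman}, the components through $(X,X')$ and through $(M^{[n]}, S^{[n]})$ both surject onto $\FM^0_\Lambda$ under the first projection. So each contains a pair $(X_0, Y)$ with $Y \in \FM^0_\Lambda$. The period of $Y$ is determined by that of $X_0$, and $\Pic(Y) = 0$. The global Torelli theorem \cite[Theorem 2.2]{Torelli} allows only one such $Y$, so the two components coincide.
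\end{proof}

\begin{rmk}
Markman writes out his example for $m = 1$. His deformation theory \cite[Section 5]{Markman} applies to any locally free kernel of an equivalence which is slope-stable for an open set of matching K\"ahler classes; see \cite[Section 2.2]{HaSh} for statements of it, and of \cite[Theorem 2.3]{KK}, in that form. To obtain the stability of $\CU^{[n]}$ for general $m$, one needs the restrictions $\CU|_{M \times \{x\}}$ to be slope-stable as well. This is \cite[Proposition 2.2]{H2}, as was pointed out in \cite[Section 1.4]{MSYZ}.
\end{rmk}

\subsection{Proof strategy}
Identify $H^2(X,\BZ)$ with $H^2(X',\BZ)$ through $f_*$. Unless $f$ is an isomorphism, the two ample cones are disjoint. However, they lie in the same positive cone. If $h, h' \in \Pic(X)_\BR$ are ample on $X, X'$ respectively and are scaled so that $h^2 = h'^2$, then $(h+h')^2 = 2(h, h+h') > 0$, and therefore
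\begin{equation}\label{eq:midpoint}
R_{h+h'}(h) = h'.
\end{equation}
Hence, for every rational divisor class $u$ close to $h + h'$, the map $R_u$ is a rational Hodge isometry taking a K\"ahler class of $X$ to a K\"ahler class of $X'$.

We apply Theorem \ref{thm:input} to this isometry. In Section \ref{sec:divisor} we choose the marking so that $u$ can be taken in $L$. In Section \ref{sec:mukai} we realize $R_u$ as $\phi_\CU$, with $\mu_S$ and $-\mu_M$ both equal to a prescribed class modulo $L + \BQ u$. Since $u$ is algebraic, this prescribes the Brauer classes on both sides. Each of the two steps uses one transvection.

\section{Proof of Theorem \ref{thm:main}}

If $n = 1$ or $X$ has Picard rank $1$, then $f$ is an isomorphism and there is nothing to prove. We therefore assume that $n \geq 2$ and that $X$ has Picard rank $\geq 2$. We continue to identify $H^2(X,\BZ)$ with $H^2(X',\BZ)$.

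\subsection{Divisor classes}\label{sec:divisor}

\begin{prop}\label{prop:u}
There are an admissible marking $H^2(X,\BZ) = L \oplus \BZ\delta$ and a primitive class $u \in \Pic(X)$ with $u^2 > 0$ such that:
\begin{enumerate}
\item[(a)] $R_u$ takes some K\"ahler class of $X$ to a K\"ahler class of $X'$;
\item[(b)] $u \in L$, but $\Pic(X) \not\subset L$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:midpoint}, there is an open ball $O \subset \Pic(X)_\BR$ around $h + h'$ such that every $x \in O$ has $x^2 > 0$ and $R_x(h)$ ample on $X'$. Pick linearly independent $x, y \in O$. It suffices to find an admissible marking for which $(\delta, x)$ and $(\delta, y)$ have opposite signs. For then $\delta^\perp \cap \Pic(X)_\BR$ is a rational hyperplane of $\Pic(X)_\BR$ which meets $O$. It contains a rational point of $O$, and we let $u$ be a primitive integral multiple of that point.

Start with any admissible marking, and choose $z \in \Pic(X)_\BR$ with $(z,x) > 0 > (z,y)$. As $z$ is orthogonal to a point of $O$, the Hodge index theorem gives $z^2 < 0$. Adding to $z$ a multiple of the real part of the symplectic form, we obtain an isotropic vector with the same pairings against $x$ and $y$. The isotropic quadric of $\Lambda$ is smooth and has a rational point, so its rational points are dense in its real points. Hence there is $w \in \Lambda$ with
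\[
w^2 = 0, \quad (w,x) > 0 > (w,y), \quad (w,\delta) \neq 0.
\]
Choose $a \in \Lambda$ with $(a,w) = 0$ and $a^2 \neq 0$. By \eqref{eq:T},
\[
\lim_{k \to \infty} \frac{T_{w,ka}(\delta)}{k^2} = -\frac{a^2}{2}(\delta,w)\,w.
\]
So for a large integer $k$, the pairings of $T_{w,ka}(\delta)$ with $x$ and $y$ have opposite signs. We compose the marking with $T_{w,ka}^{-1}$; it remains admissible by Section \ref{sec:markings}(i).
\end{proof}

\subsection{Mukai vectors}\label{sec:mukai}
This section involves only $K3$ surfaces. Let $u \in L$ be primitive with $u^2 = 2g > 0$, and let $b \in L_\BQ$ satisfy $(b,u) = 0$ and $b^2 \geq 0$. Choose an integer $N \geq 3$ with $Nb \in 2L$ and $Nb^2 \in 2\BZ$, and set
\[
r := gN^2, \quad H := gNb - u, \quad s := 1 + \frac{gN^2b^2}{2}, \quad v := (r, NH, s).
\]
Then
\[
H^2 = 2gs > 0, \quad v^2 = 0, \quad s \equiv 1 \pmod{gN},
\]
and in particular $\gcd(r,s) = 1$. The class $H$ is primitive: an integer dividing $H$ divides $(H,u) = -2g$, and so it divides $u$, because $H + u \in 2gL$. By the surjectivity of the period map, there is a positively marked $K3$ surface $S$ with $\Pic(S) = \BZ H$. It is projective since $H^2 > 0$.

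The next lemma completes the verification of \eqref{eq:hyp}. It is a case of \cite[Lemma 1.2]{Y}, and we include the short proof.

\begin{lem}\label{lem:bundle}
Every stable sheaf $F$ on $S$ with Mukai vector $v$ is a slope-stable vector bundle.
\end{lem}

\begin{proof}
Filter $F$ so that the factors $F_i$ are torsion-free and slope-stable, with the same slope as $F$. Their double duals have Mukai vectors $v_i = (k_i gN, k_i H, s_i)$, where the $k_i$ are positive integers and
\[
\sum k_i = N, \quad \sum s_i = s + \sum \mathrm{length}(F_i^{\vee\vee}/F_i).
\]
Since $F_i^{\vee\vee}$ is simple, we have
\[
v_i^2/2 = gk_i(k_i s - N s_i) \geq -1.
\]
Equality would force $k_i = 1$ and $s \equiv -1 \pmod N$, which is impossible as $s \equiv 1 \pmod N$ and $N \geq 3$. Hence $Ns_i \leq k_i s$ for all $i$. Summing over $i$, we find that all these inequalities are equalities and that each $F_i$ is locally free. In particular $N$ divides $k_i$, so there is only one factor.
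\end{proof}

We thus obtain $M$, $\CU$, and $\Phi$ as in Section \ref{sec:bundles}.

\begin{prop}\label{prop:M}
There is a positive marking of $M$ for which
\[
\phi_\CU = R_u|_{L_\BQ}, \qquad \mu_S \equiv -\mu_M \equiv b \pmod{L + \BQ u}.
\]
\end{prop}

\begin{proof}
The vector $w := Ne^b = (N, Nb, Nb^2/2)$ lies in $\widetilde{L}$, is isotropic, and is orthogonal to $u$. Consider the transvection $T := T_{w,u}$ of $\widetilde{L}$, and set
\[
\beta := b - \frac{u}{gN}, \quad \beta' := b + \frac{u}{gN} = -R_u(\beta).
\]
Since $(\pt, w) = -N$ and $(\pt, u) = 0$, formula \eqref{eq:T} gives
\begin{equation}\label{eq:Tp}
T(\pt) = \pt - Nu + gNw = v = re^{\beta}, \quad T^{-1}(\pt) = \pt + Nu + gNw = re^{\beta'}.
\end{equation}
For $x \in L_\BQ$, the vector $e^{\beta'}x = (0, x, (x,\beta'))$ pairs with $u$ to $(x,u)$, and with $w$ to $-(x,u)/g$. So the two multiples of $w$ in \eqref{eq:T} cancel, and
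\begin{equation}\label{eq:Tx}
T(e^{\beta'}x) = e^{\beta'}x - \frac{(x,u)}{g}\,u = \big(0, -R_u(x), (x,\beta')\big) = -e^{\beta}R_u(x).
\end{equation}

We now compare $T$ with $\Phi$. The isometry $T^{-1} \circ \Phi: H^*(M,\BZ) \to \widetilde{L}$ takes $\pt$ to $\pt$. It therefore takes $1$ to an isotropic vector of rank $1$, that is, to $e^\ell$ for some $\ell \in L$. Then $e^{-\ell} \circ T^{-1} \circ \Phi$ preserves both $1$ and $\pt$, and so restricts to a marking $H^2(M,\BZ) \xrightarrow{\simeq} L$. With this marking we have $\Phi = T \circ e^\ell$, and \eqref{eq:points} and \eqref{eq:Tp} yield
\[
\mu_S = \beta, \quad -\mu_M = \beta' - \ell.
\]
This proves the congruences. It also gives $\Psi = e^{-\beta} \circ T \circ e^{\beta'}$, so $\phi_\CU = R_u|_{L_\BQ}$ by \eqref{eq:Tx}. Finally, $\phi_\CU$ respects the orientations of the two surfaces, and $R_u$ preserves the orientation of $L$. As the marking of $S$ is positive, so is that of $M$.
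\end{proof}

\subsection{End of proof}
Let $\eta$ and $u$ be the marking and the class of Proposition \ref{prop:u}. We use $\eta$ to identify $H^2(X,\BZ) = H^2(X',\BZ)$ with $\Lambda$. By Proposition \ref{prop:u}(b),
\[
\Lambda_\BQ = \Pic(X)_\BQ + L_\BQ = \Pic(X)_\BQ + (L \cap u^\perp)_\BQ.
\]
In view of \eqref{eq:Br}, we can therefore write
\[
\alpha = [\delta/2 - b], \quad b \in (L \cap u^\perp)_\BQ.
\]
The lattice $L \cap u^\perp$ has signature $(2,19)$. Adding to $b$ a large multiple of a positive vector of this lattice does not change $\alpha$, so we may assume $b^2 \geq 0$.

Let $S, M, \CU$ be constructed from $u$ and $b$ as in Section \ref{sec:mukai}, with $M$ marked by Proposition \ref{prop:M}. Since $R_u(\delta) = -\delta$, the isometry $\phi = (\phi_\CU, \mathrm{id}_{\BQ\delta})$ satisfies
\[
\phi \circ \iota = R_u.
\]
Mark $X$ by $\iota \circ \eta$ and $X'$ by $\eta$. Both markings are admissible by Section \ref{sec:markings}, and through them $\phi$ becomes
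\[
R_u: H^2(X,\BQ) \to H^2(X',\BQ).
\]
This is a Hodge isometry because $u$ is algebraic, and it takes a K\"ahler class to a K\"ahler class by Proposition \ref{prop:u}(a). Theorem \ref{thm:input} now provides a twisted vector bundle on $X \times X'$ inducing an equivalence
\[
D^b\big(X, [\mu_M - \delta/2]\big) \simeq D^b\big(X', [-\mu_S + \delta/2]\big).
\]
By Proposition \ref{prop:M}, both $\mu_M - \delta/2$ and $-\mu_S + \delta/2$ are congruent to $\delta/2 - b$ modulo $\Lambda + \BQ u$. As $u$ is algebraic on $X$ and on $X'$, the two Brauer classes are $\alpha$ and $\alpha'$. This proves Theorem \ref{thm:main}. \qed

\end{document}
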